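# Mass-Energy Relation and Classical Mechanics of an Accelerated Spinor with Self-Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the classical mechanics of a soliton of the Dirac equation with nonlinear, scalar and electromagnetic self-potentials. For an adiabatically switched-on analytic field varying on the scale $1/\epsilon$, we construct exact solutions with purely retarded self-field, in which the velocity of the soliton changes by an amount independent of $\epsilon$. The coupling constants are fixed, and the soliton need not be stable. Its centre obeys the Lorentz–Dirac equation with dipole forces, its spin obeys the Bargmann–Michel–Telegdi equation, and its inertial mass is its total rest energy. The energy-speed relation is Einstein's to leading order. We calculate the first correction, which depends on the self-potentials only through the mass, charge, spin and magnetic moment. The hypotheses are verified for charged Soler solitons and for small Dirac–Maxwell solitons.

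**Keywords:** *mass-energy relation, Dirac–Maxwell soliton, radiation reaction, adiabatic limit*

## 1. Introduction

A point particle of rest mass $M$ and speed $v$ has the energy
$$E=M\gamma,\qquad \gamma=(1-v^2)^{-1/2}.\tag{1.1}$$
For a particle made of fields, this relation has to be derived. Gu [1] considered a Dirac field with three self-potentials, approximated it by a point particle, and integrated the resulting force law. He obtained
$$E=\gamma\,(M_0-M_1v^2+W_F\ln\gamma),\tag{1.2}$$
where $W_F$ is the energy of the nonlinear potential and $M_0,M_1$ are constants. He proposed to identify the potentials by measuring the deviation from (1.1).

For uniform motion, (1.1) follows from von Laue's argument [2]. It was proved for scalar solitons in [3], and for nonlinear Dirac, Maxwell–Dirac and Klein–Gordon–Dirac solitons by Dudnikova [4]. These results leave open what happens to a soliton that is actually accelerated, since it radiates and may change its internal state. As noted in [5, Remark 5.3], a dynamical justification of (1.1) requires an adiabatic theorem.

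Kunze and Spohn [6] proved such a theorem, with radiation reaction, for a rigid charge, which is not Lorentz invariant. Long and Stuart [7] derived the Lorentz force for stable Klein–Gordon–Maxwell solitons as the coupling tends to zero, and left radiation reaction open. Babin and Figotin [8] obtained (1.1) for concentrating Klein–Gordon waves, with examples in rectilinear motion. Gralla, Harte and Wald [9] and Harte [10] derived the self-force and dipole forces on a small body, assuming that a suitable family of solutions exists. For the linear Dirac equation, spin precession was derived in [11]. A self-interacting spinor has an energy which is unbounded above and below, so the stability method of [7] is not available for it.

In this paper we construct accelerated solutions of the full system of [1] at fixed coupling (Theorem 6). We then derive their equations of motion (Theorem 9) and their mass-energy relation (Theorem 10). For instance, in a homogeneous electric field $\vec{\mathsf E}(t)=O(\epsilon)$ of fixed direction, a soliton of charge $q$ and velocity $V$ has the energy
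$$E=M\gamma-\frac{q^3}{6\pi M}\,\gamma\,\vec{\mathsf E}\cdot V+\frac{q^4}{6\pi M^2}\int_{-\infty}^t|\vec{\mathsf E}|^2dt'+O(\epsilon^2).\tag{1.3}$$
This replaces (1.2). The limits of the results are listed in Section 5.

## 2. Solitons and their classical parameters

We take $\hbar=c=1$ and the metric $\eta_{\mu\nu}=\mathrm{diag}(1,-1,-1,-1)$. Let $\alpha^\mu=(I,\vec\alpha)$ and $\beta$ be the standard Hermitian Dirac matrices, and put
$$J^\mu=\psi^\dagger\alpha^\mu\psi,\qquad \varrho=\psi^\dagger\beta\psi,\qquad \Pi_\mu=i\partial_\mu-eA_\mu-eA^{\rm ex}_\mu .$$
The Lagrangian is $\mathscr L=\mathscr L_m-\frac12\partial_\mu A_\nu\partial^\mu A^\nu$, where
$$\mathscr L_m=\mathrm{Re}\,\psi^\dagger\alpha^\mu\Pi_\mu\psi-(m+sG)\varrho+F(\varrho)-\tfrac{\varsigma}{2}(\partial_\mu G\partial^\mu G-b^2G^2).$$
Here $m,b>0$, and $F$ is a real entire function with $F(0)=F'(0)=0$. The sign $\varsigma=1$ is that of [1], and $\varsigma=-1$ gives the usual Yukawa field. The field equations are
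$$\alpha^\mu\Pi_\mu\psi=(m+sG-F')\beta\psi,\qquad(\Box+b^2)G=\varsigma s\varrho,\qquad\Box A^\mu=eJ^\mu,\qquad\partial_\mu A^\mu=0.\tag{2.1}$$

**Definition 1.** A **soliton** is a nonzero solution with $A^{\rm ex}=0$ of the form
$$\psi=e^{-i\omega t}\phi(x),\qquad G=G_0(x),\qquad A=\frac{e}{4\pi|x|}*J,\qquad|\omega|<m.$$
We require that $\Phi_0=(\phi,G_0)$ and all its derivatives decay at a common exponential rate, and that
$$\beta\phi(-x)=\pm\phi(x),\qquad \mathsf J_3\phi=\kappa\phi .$$
Here $\vec{\mathsf J}$ is the total angular momentum operator and $\kappa\in\frac12+\mathbb Z$. The **charge** $q$, the **rest energy** $M$ and the **gyromagnetic ratio** $\mathsf g$ are defined by
$$Q=\int|\phi|^2,\qquad q=eQ,\qquad \frac e2\int(x\times\vec J)_3=\mathsf g\,\kappa Q,$$
$$M=\omega Q+\int\Big(F'\varrho-F-\frac s2G_0\varrho-\frac e2J^\mu A_\mu\Big).\tag{2.2}$$

Rotate the soliton so that its axis is $n$, and boost it to the 4-velocity $u=\gamma(1,V)$. Its **spin tensor** $S^{\mu\nu}$ has the rest-frame components $S^{ij}=\kappa Q\,\varepsilon^{ijk}n^k$ and $S^{0j}=0$. The symmetries and $\nabla\cdot\vec J=0$ give, in the rest frame,
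$$\int xJ^0=0,\qquad\int\vec J=0,\qquad e\int x^iJ^j=\mathsf gS^{ij}.\tag{2.3}$$

**Lemma 1** ([2, 4]). *A soliton in uniform motion has the total 4-momentum $Mu^\mu$.*

**Proof.** The canonical tensor
$$\Theta^{\mu\nu}=\mathrm{Re}\,\psi^\dagger\alpha^\mu i\partial^\nu\psi-\varsigma\,\partial^\mu G\partial^\nu G-\partial^\mu A_\lambda\partial^\nu A^\lambda-\eta^{\mu\nu}\mathscr L\tag{2.4}$$
is conserved. At rest it is static and $O(|x|^{-4})$. Integrating $x^l\partial_k\Theta^{k\nu}=0$ gives $\int\Theta^{l\nu}=0$. Parity gives $\int\Theta^{0l}=0$, and (2.1) gives $\int\Theta^{00}=M$. After a boost, $\int\Theta^{0\nu}=\gamma^{-1}u^0u^\nu M=Mu^\nu$. ∎

For general motion we write
$$\psi=e^{-i\theta(t)}\chi(t,y),\qquad y=x-X(t),\qquad V=\partial_tX,\qquad\Omega=\partial_t\theta .$$
Put $\Psi=(\chi,G)$, $j^\mu=\chi^\dagger\alpha^\mu\chi$ and $\mathsf d=\partial_t-V\cdot\nabla$. We always take $A$ to be the retarded potential of $eJ$. The first two equations of (2.1) become
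$$\mathcal E(\Psi):=\begin{pmatrix}\big[-i\vec\alpha\cdot\nabla+(m+sG-F')\beta-\Omega-i\mathsf d+e\alpha^\mu(A_\mu+A^{\rm ex}_\mu)\big]\chi\\ (\mathsf d^2-\Delta+b^2)G-\varsigma s\varrho\end{pmatrix}=0 .\tag{2.5}$$

Fix a small $\delta>0$, and let
$$H^k_\delta=\{w:e^{\delta\langle y\rangle}w\in H^k(\mathbb R^3)\},\qquad\mathcal X=H^3_\delta\times H^4_\delta,\qquad\mathcal Y=H^2_\delta\times H^2_\delta .$$
The space $H^2_\delta$ is an algebra, and $W^{2,\infty}$ acts on it by multiplication. We regard $\mathbb C^4$ as $\mathbb R^8$. Analyticity and complexification refer to this real structure.

If $\Psi,V,\Omega$ are independent of $t$ and $A^{\rm ex}=0$, then
$$A=eK_V*j,\qquad K_V(\eta)=\frac1{4\pi}\big[(1-V^2)|\eta|^2+(V\cdot\eta)^2\big]^{-1/2}.$$
In this case (2.5) defines an analytic map $\mathcal E^0(\Psi;V,\Omega)$ from $\mathcal X\times\mathbb R^4$ to $\mathcal Y$ for $|V|<1$.

Linearizing (2.5) at the soliton on perturbations $e^{\lambda t}w$, with $w=(w_\chi,w_G)$ and $\lambda\ge0$, gives
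$$L(\lambda)w=\begin{pmatrix}(H-\omega-i\lambda)w_\chi+(sw_G-F''\varrho'[w])\beta\phi+e^2\alpha^\mu\phi\,\Big(\dfrac{e^{-\lambda|y|}}{4\pi|y|}*j'_\mu[w]\Big)\\ (\lambda^2-\Delta+b^2)w_G-\varsigma s\varrho'[w]\end{pmatrix}.\tag{2.6}$$
Here $H$ is the Dirac Hamiltonian in the potentials of the soliton, $j'^\mu[w]=2\mathrm{Re}\,\phi^\dagger\alpha^\mu w_\chi$, and $\varrho'[w]=2\mathrm{Re}\,\phi^\dagger\beta w_\chi$. The operator $L(\lambda):\mathcal X\to\mathcal Y$ is analytic in $\lambda\geq0$, because $\phi$ decays exponentially.

The constant-coefficient part of $L(\lambda)$ has an inverse which is bounded, uniformly in $\lambda\ge0$, from $\mathcal Y$ to the norm
$$\|w\|_\lambda=\|w\|_{\mathcal X}+\lambda\|w\|_{H^2_\delta\times H^3_\delta}+\lambda^2\|w_G\|_{H^2_\delta}.$$
For $\delta=0$ this follows from the Fourier transform and $|\omega|<m$. The weight changes the operator by $O(\delta)$ in this norm. The rest of $L(\lambda)$ is compact from $\mathcal X$ to $\mathcal Y$ and uniformly bounded on $\mathcal Y$. Thus $L(\lambda)$ is Fredholm of index zero, and for large $\lambda$ its inverse is uniformly bounded in $\|\cdot\|_\lambda$.

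Moreover, $L(0)$ is symmetric for the form
$$\langle w,w'\rangle=\int\big(2\mathrm{Re}\,w_\chi^\dagger w'_\chi-\varsigma w_Gw'_G\big),$$
so its range is the annihilator of its kernel. The kernel contains a six-dimensional space $\mathcal Z$. It is generated by the three translations, the phase rotation, and the rotations about the first two axes.

**Definition 2.** A soliton is **nondegenerate** if $\ker L(0)=\mathcal Z$.

**Lemma 2.** *A nondegenerate soliton lies on a smooth branch of solitons parametrized by $\omega$. There is an analytic map*
$$c=(V,\Omega-\omega,\nu)\in\mathbb R^3\times\mathbb R\times\mathbb R^2\ \longmapsto\ \Phi(c)\in\mathcal X,$$
*defined near $0$, with $\Phi(0)=\Phi_0$ and $\mathcal E^0(\Phi(c);V,\Omega)=0$. Up to a constant phase, $\Phi(c)$ is the soliton with rest frequency $\gamma\Omega$, axis $n(c)$, velocity $V$ and centre $y=0$. The map $c\mapsto(V,\gamma\Omega,n)$ is a local diffeomorphism. The same holds with $2\delta$ in place of $\delta$.*

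**Proof.** Take $V=0$ and restrict to functions with the symmetries of Definition 1. There the kernel is spanned by $(i\phi,0)$, which is transversal to the range. The implicit function theorem solves
$$\mathcal E^0=\mu\,(i\phi,0),\qquad\mathrm{Im}\int\phi^\dagger\chi=0$$
for $\Psi$ and $\mu\in\mathbb R$. The first component of $\mathcal E^0$ is a Hermitian operator applied to $\chi$. Hence $\mu\,\mathrm{Re}\int\chi^\dagger\phi=0$, and $\mu=0$. We carry this out with the weight $4\delta$. Elliptic regularity then gives a branch of solitons on which the symmetry group acts smoothly in the weights $\delta$ and $2\delta$.

Now drop the symmetry, and choose a six-dimensional complement of the range of $L(0)$. By the analytic implicit function theorem, the nearby triples $(\Psi,V,\Omega)$ for which $\mathcal E^0$ lies in this complement form an analytic manifold of dimension ten. It contains the ten-dimensional immersed family obtained from the branch by boosts, translations, rotations and phase changes. So the two coincide locally.

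The conditions
$$\int y\,(j^0-V\cdot\vec j)=0,\qquad\mathrm{Im}\int\phi^\dagger\chi=0$$
are analytic and transversal to translations and phase changes. The first fixes the centre at $0$, since $\gamma(j^0-V\cdot\vec j)$ is the rest-frame density, which is even. On the resulting six-dimensional manifold we complete $(V,\Omega-\omega)$ to analytic coordinates. ∎

**Definition 3.** A nondegenerate soliton is **regular** if $M\neq0$ and $dQ/d\omega\ne0$.

**Proposition 3.** *Regular solitons exist in the following cases.*

(i) *$F=\varrho^2/2$, $\omega$ is close to $m$, and $e,s$ are fixed and sufficiently small, depending on $\omega$. Then $M>0$.*

(ii) *$F=0$, $s=0$, $e\ne0$ is arbitrary, and $\omega$ is close to $-m$. Then $M<0$.*

**Proof.** We use the nonrelativistic limit, as in the existence proofs of Ounaies [12] and of Comech and Stuart [13]. In case (i) first put $e=s=0$. In terms of upper and lower components, set
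$$\text{(i)}\quad\omega=m-\frac{h^2}{2m},\qquad\phi=\big(h\varphi(hy),\,h^2\tilde\varphi(hy)\big),$$
$$\text{(ii)}\quad\omega=-m+\frac{h^2}{2m},\qquad\phi=\big(h^3\tilde\varphi(hy),\,h^2\varphi(hy)\big).$$
Divide each row of the stationary equation by its leading power of $h$. The result is analytic in $h^2$ and keeps the Hermitian form used in Lemma 2. At $h=0$ it gives $\tilde\varphi=\mp\frac i{2m}\vec\sigma\cdot\nabla\varphi$, with the Pauli matrices $\vec\sigma$, and
$$\text{(i)}\quad(1-\Delta)\varphi=2m|\varphi|^2\varphi,\qquad\text{(ii)}\quad(1-\Delta)\varphi=2me^2\Big(\frac1{4\pi|y|}*|\varphi|^2\Big)\varphi .$$

Take $\varphi=(\varphi_0,0)$, where $\varphi_0$ is the positive radial ground state. The linearization consists of the usual operator $L_+$ on one real component and $L_-$ on the other three. Positivity of $\varphi_0$ gives $\ker L_-=\mathbb R\varphi_0$. It is known that $\ker L_+=\mathrm{span}\{\partial_k\varphi_0\}$; see [14] for (i) and [15] for (ii). So the kernel has dimension six.

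The first part of the proof of Lemma 2 continues this solution to small $h$. The dimension of the kernel cannot increase, so the solitons are nondegenerate. We have
$$Q=h^{\mp1}\big(\|\varphi_0\|_{L^2}^2+O(h^2)\big)$$
with a differentiable remainder, so $dQ/d\omega\ne0$. By (2.2), $M=\omega Q+\frac12\int\varrho^2>0$ in case (i), and $M=\omega Q+O(h^3)<0$ in case (ii). Finally, for fixed $h$, the same continuation argument extends (i) to small $e,s$. ∎

## 3. Exact solutions for an accelerated spinor

Fix a regular soliton, and introduce the slow time $\sigma=\epsilon t$.

**Definition 4.** An external potential is **admissible** if
$$A^{\rm ex}_\mu(t,x)=a_\mu(\epsilon t,\epsilon x),\qquad a(\sigma,\bar x)=\sum_{k\ge1}e^{k\sigma}a^{(k)}(\bar x)$$
for sufficiently negative $\sigma$. The $a^{(k)}$ are real on $\mathbb R^3$, holomorphic in a fixed strip about $\mathbb R^3$, and bounded there by $C^k$.

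Examples are $a_*(\bar x)/(1+e^{-\sigma})$, with any real $a_*$ bounded and holomorphic in a strip, and the homogeneous electric pulse $\epsilon\,\mathrm{sech}^2(\epsilon t)$. After a shift of $\sigma$, we may assume that $\|a\|=\sum_k k\sup|a^{(k)}|$ is as small as we wish.

We seek the solution as a series in $e^\sigma$. Series in real exponentials go back to Lyapunov, and are used for special solutions near ground states in [16]. On such a series $\partial_t$ acts through the positive numbers $k\epsilon$, so only $L(\lambda)$ with $\lambda>0$ has to be inverted. The point is to obtain a radius of convergence independent of $\epsilon$.

Set
$$\Psi=\Phi(c)+\epsilon W,\qquad c=\int_{-\infty}^\sigma r\,d\sigma',\qquad Z=\epsilon X=\int_{-\infty}^\sigma V\,d\sigma',\tag{3.1}$$
where $V$ and $\Omega$ are read from $c$, and
$$U=(W,r)=\sum_{k\ge1}e^{k\sigma}(W_k,r_k),\qquad\|U\|=\sum_k\|U_k\|,\qquad\|U_k\|=\|W_k\|_{k\epsilon}+|r_k|.$$
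Let $\mathcal X_0$ be a closed complement of $\mathcal Z$ in $\mathcal X$. With $\lambda_0\in(0,1]$ to be chosen, we require
$$W_k\in\mathcal X_0\quad(k\epsilon\le\lambda_0),\qquad r_k=0\quad(k\epsilon>\lambda_0).\tag{3.2}$$

We also change the gauge. Let $\bar a(\sigma)=a(\sigma,Z(\sigma))$ and
$$\Lambda=\frac1\epsilon\Big[\int_{-\infty}^\sigma(\bar a_0+V^l\bar a_l)\,d\sigma'+\sum_{l=1}^3\bar a_l\tanh(\epsilon y^l)\Big].$$
We write $\psi=e^{-i\theta-ie\Lambda}\chi$. Then $A^{\rm ex}$ in (2.5) is replaced by $\tilde A=A^{\rm ex}-\partial\Lambda$. This is a function of $(\sigma,\epsilon y)$ which vanishes at $y=0$ and has bounded derivatives in $\epsilon y$.

**Lemma 4.** *There is a complex ball $\|U\|+\|a\|<\delta_1$ on which*
$$\mathcal N(U,a)=\epsilon^{-1}\mathcal E(\Phi(c)+\epsilon W)$$
*is a bounded holomorphic map into the bounded holomorphic $\mathcal Y$-valued functions on $\mathrm{Re}\,\sigma<0$. The radius and the bound are independent of $\epsilon,\lambda_0\in(0,1]$.*

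**Proof.** Call a series in $e^\sigma$ summable if the sum of the norms of its coefficients is bounded uniformly. This property is preserved by products, and by substitution of small series into analytic maps. Thus $\Psi$ is summable in $\mathcal X$, the series $\epsilon^{-1}\partial_tV$ is summable, and
$$\epsilon^{-1}\partial_t\Psi=\Phi'(c)r+\partial_tW$$
is summable in $H^2_\delta\times H^3_\delta$. By (3.2), $\partial_tr$ is summable, so $\epsilon^{-1}\partial_t^2G$ is summable in $H^2_\delta$.

We split $\mathcal E$ into four parts.

1. The part $\mathcal E^0(\Psi;V,\Omega)$ is $O(\epsilon)$, because it vanishes at $W=0$.
2. The terms containing $\partial_t$ are $O(\epsilon)$ by the bounds above.
3. The part $e\alpha^\mu\tilde A_\mu\chi$ is $O(\epsilon)$. Indeed, $\tilde A$ is bounded in $W^{2,\infty}$, and it is $O(\epsilon\langle y\rangle)$ together with its first two spatial derivatives. The factor $\langle y\rangle$ is absorbed by $\Phi(c)$, which has the weight $2\delta$.
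4. The last part is $e\alpha^\mu(A_\mu-eK_V*j_\mu)\chi$. We now estimate it.

In the comoving coordinates, the retarded potential is the superposition of Liénard–Wiechert potentials
$$A(t,y)=\frac e{4\pi}\int\frac{j(t-R,\,y-\eta)}{R-(\eta+R\bar V)\cdot V(t-R)}\,d\eta,\qquad\bar V=\int_0^1V(t-\vartheta R)\,d\vartheta .\tag{3.3}$$
Here $R=|\eta+R\bar V|$. With $\hat\eta=\eta/|\eta|$, this means
$$\frac R{|\eta|}=\frac{\hat\eta\cdot\bar V+\sqrt{(\hat\eta\cdot\bar V)^2+1-\bar V^2}}{1-\bar V^2}.\tag{3.4}$$

Let $\mathrm{Re}\,t<0$, and let $R/|\eta|$ range over the complex disc of radius $1/2$ about $1$. Then $\mathrm{Re}\,R>0$, so every time $t-\vartheta R$ stays in the left half-plane. For small $\delta_1$, the right side of (3.4) is within $1/4$ of $1$. By Rouché's theorem there is a unique solution $R$ in the disc, and it is holomorphic in $t$ and $U$. Hence (3.3) extends holomorphically.

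The kernel in (3.3) is $|\eta|^{-1}$ times a function of $\hat\eta,\bar V,V(t-R)$ which is bounded and holomorphic in the two velocities. It equals $K_{V(t)}$ when both are replaced by $V(t)$. This replacement, and that of $j(t-R)$ by $j(t)$, each cost a time derivative and a factor $|R|\le2|\eta|$. That factor cancels $|\eta|^{-1}$. Since $R$ does not depend on $y$, we get
$$\|A-eK_V*j\|_{W^{2,\infty}}\le C\sum_{|\alpha|\le2}\int\Big(\sup_t|\partial_tV|\,\sup_t|\partial_y^\alpha j|+\sup_t|\partial_t\partial_y^\alpha j|\Big)dy .\tag{3.5}$$
The right side is $O(\epsilon)$ by summability in $H^2_\delta\subset W^{2,1}$. ∎

**Lemma 5.** *Let $\lambda_0$ be small. Then $L(\lambda)$ is invertible for all $\lambda>0$ except finitely many values $\lambda_1,\dots,\lambda_p>\lambda_0$. The derivative $\partial_U\mathcal N(0,0)$ acts on each coefficient $U_k$ by an operator $T_k$. If $k\epsilon\notin\{\lambda_j\}$, then $T_k$ is invertible on the space (3.2), and*
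$$\|T_k^{-1}\|\le C\ell_k,\qquad\ell_k=\begin{cases}1,&k\epsilon\le\lambda_0,\\ \prod_j\max\big(1,|k\epsilon-\lambda_j|^{-N}\big),&k\epsilon>\lambda_0,\end{cases}$$
*with $C$ and $N$ independent of $k$ and $\epsilon$.*

**Proof.** Let $\lambda=k\epsilon$, and write $r=(r_V,r_\Omega,r_\nu)$ for a single coefficient. It changes $c$ by $\epsilon r/\lambda$, $X$ by $\epsilon r_V/\lambda^2$, and $\theta$ by $\epsilon r_\Omega/\lambda^2$. Linearizing in the fixed frame gives
$$T_k(W,r)=L(\lambda)W+B(\lambda)r,\qquad B(\lambda)r=L(\lambda)\big[\lambda^{-1}\Phi'(0)r+\lambda^{-2}\zeta(r)\big],$$
where
$$\zeta(r)=-r_V\cdot\nabla\Phi_0-r_\Omega(i\phi,0).$$
By (2.6), $L(\lambda)=L(0)+\lambda L_1+\lambda^2L_2+O(\lambda^3)$, with
$$L_1w=\Big(-iw_\chi-\frac{e^2}{4\pi}\alpha^\mu\phi\int j'_\mu[w],\ 0\Big),\qquad L_2w=\Big(\frac{e^2}{8\pi}\alpha^\mu\phi\,\big(|y|*j'_\mu[w]\big),\ w_G\Big).$$
Lemma 4 shows that $B(\lambda)$ is bounded as $\lambda\to0$. Hence its singular terms cancel, and
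$$B(\lambda)=B_0+O(\lambda),\qquad B_0r=L_1\Phi'(0)r+L_2\zeta(r).$$

We show that the pairing $\langle z,B_0r\rangle$ on $\mathcal Z\times\mathbb R^6$ is nonsingular. Let $\chi'$ be the spinor component of $\Phi'(0)r$. For $z\in\mathcal Z$ we have $\int j'^\mu[z]=0$, because $\int j^\mu=(Q,0)$ is constant on the orbit of the soliton at rest. So
$$\langle z,B_0r\rangle=-2\mathrm{Re}\int z_\chi^\dagger\,i\chi'+\langle z,L_2\zeta(r)\rangle .\tag{3.6}$$

First let $r_V=0$. Then $L_2\zeta(r)=0$. Also $\chi'$ has the parity of $\phi$, so (3.6) vanishes for the translations $z=\partial_l\Phi_0$. For $z_\chi=-i\phi,\,-i\mathsf J_1\phi,\,-i\mathsf J_2\phi$, it equals the derivative in the direction $r$ of
$$\int|\chi|^2=Q,\qquad\int\chi^\dagger\mathsf J_1\chi=\kappa Qn^1,\qquad\int\chi^\dagger\mathsf J_2\chi=\kappa Qn^2 .$$
This $3\times3$ block is nonsingular because $\kappa Q\ne0$ and $dQ/d\omega\ne0$.

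Next let $r=(r_V,0,0)$ and $z=\partial_l\Phi_0$. Using $\Delta|y|=2/|y|$, we write (3.6) as
$$-2\mathrm{Re}\int\partial_l\phi^\dagger\,i\chi'+\varsigma\int\partial_lG_0\;r_V\cdot\nabla G_0+\int\partial_lA^\mu\;r_V\cdot\nabla A_\mu .$$
By (2.4), this is minus the derivative of the total momentum $\int\Theta^{0l}$ in the direction $r$. By Lemma 1 it equals $-Mr_V^l$.

The pairing is therefore block triangular and nonsingular. It follows that $(W,r)\mapsto L(0)W+B_0r$ is an isomorphism from $\mathcal X_0\times\mathbb R^6$ onto $\mathcal Y$. The same holds for $L(\lambda)W+B(\lambda)r$, uniformly for $\lambda\le\lambda_0$, if $\lambda_0$ is small. For $0<\lambda\le\lambda_0$ the range of $B(\lambda)$ lies in that of $L(\lambda)$, so $L(\lambda)$ is onto and hence invertible.

For $\lambda>\lambda_0$ we have $T_k=L(\lambda)$, whose inverse is uniformly bounded for large $\lambda$. On the remaining compact interval, the analytic Fredholm theorem gives finitely many poles of finite order. ∎

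The $\lambda_j$ are the real growth rates of the linearized equation. We call $\epsilon$ **nonresonant** if
$$|k\epsilon-\lambda_j|\ge e^{-1/\epsilon}\qquad\text{for all }k,j.$$
If there are no real growth rates, every $\epsilon$ is nonresonant. In general, the resonant values below $\epsilon_0$ lie in intervals of length $O(e^{-k/2\lambda_j})$ about $\lambda_j/k$, with $k\ge\lambda_j/2\epsilon_0$. Their total measure is $O(e^{-1/4\epsilon_0})$.

**Theorem 6.** *For a regular soliton and an admissible potential there is $\sigma_*\in\mathbb R$ with the following property. For every small nonresonant $\epsilon$, the system (2.1) has an exact solution on $t\le\sigma_*/\epsilon$ of the form*
$$\psi=e^{-i\theta-ie\Lambda}\chi,\qquad(\chi,G)=\Phi(c(\epsilon t))+\epsilon W(\epsilon t),$$
*in which $A$ is the retarded potential. For every $l\ge0$,*
$$|\partial_\sigma^lc|+\|\partial_\sigma^lW\|_{\mathcal X}\le C_le^\sigma .\tag{3.7}$$
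*The constants $\sigma_*$ and $C_l$ are independent of $\epsilon$.*

**Proof.** We have $\mathcal N(0,0)=0$. By Lemma 4 and Cauchy's estimates, the symmetric $n$-linear Taylor coefficients of $\mathcal N$ have norms at most $C^n$. The map $\mathcal N$ commutes with imaginary translations of $\sigma$. Therefore these coefficients send monomials in $e^{k_1\sigma},\dots,e^{k_n\sigma}$ to a monomial in $e^{(k_1+\dots+k_n)\sigma}$.

The equation $\mathcal N=0$ thus takes the form $T_kU_k=N_k(U,a)$. The right side consists of a term linear in $a^{(k)}$ and of terms of degree $n\ge2$ whose indices add up to $k$.

We control the factors $\ell_k$ by a variant of Siegel's small divisor argument [17]. Put
$$\pi_k=\prod_{l\le k}\ell_l^{-\lfloor k/l\rfloor}.$$
Then
$$\pi_k\ell_k\le1,\qquad\pi_k\ell_k\le\pi_{k_1}\cdots\pi_{k_n}\quad(k=k_1+\dots+k_n,\ n\ge2).\tag{3.8}$$
Indeed, $\lfloor k/l\rfloor\ge\sum_i\lfloor k_i/l\rfloor$, and for $l=k$ the two sides are $1$ and $0$.

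By (3.8), the map $U_k\mapsto T_k^{-1}N_k(U,a)$ is bounded in the norm $\|U\|_\pi=\sum\pi_k\|U_k\|$ by
$$C\|a\|+\sum_{n\ge2}C^n\big(\|U\|_\pi+\|a\|\big)^n .$$
It satisfies the corresponding Lipschitz bound. For small $\|a\|$ it has a real fixed point with $\|U\|_\pi\le2C\|a\|$.

It remains to bound $\pi_k$ from below. Since $\ell_l=1$ unless $1/l<\epsilon/\lambda_0$,
$$\sum_l\frac{\log\ell_l}{l}\le\frac{N}{\lambda_0}\sum_j\epsilon\sum_l\log^+\frac1{|l\epsilon-\lambda_j|}\le\frac{4Np}{\lambda_0}=:\sigma_0 .$$
For each $j$, the two points $l\epsilon$ nearest to $\lambda_j$ contribute at most $1$ each, by nonresonance. The other points contribute at most $\int_{-1}^1\log|x|^{-1}dx=2$. Hence $\pi_k\ge e^{-k\sigma_0}$.

After the shift of $\sigma$ by $\sigma_0$, the pair $(U,a)$ lies in the ball of Lemma 4, and all coefficients of $\mathcal N(U,a)$ vanish. So (2.5) holds for $\sigma<-\sigma_0$. Termwise differentiation gives (3.7) for $\sigma\le-\sigma_0-1$, and we take $\sigma_*=-\sigma_0-2$. Finally, the Dirac equation conserves $J$, so its retarded potential satisfies $\partial_\mu A^\mu=0$. ∎

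## 4. The classical mechanics of the spinor and its mass-energy relation

Consider the solution of Theorem 6. Let $z=(t,X)$ be its worldline and $u=\gamma(1,V)$ its 4-velocity. Let $S$ be the spin tensor of $\Phi(c)$, and let
$$f_{\mu\nu}=\partial_\mu A^{\rm ex}_\nu-\partial_\nu A^{\rm ex}_\mu.$$
The constants $M,q,\mathsf g$ are those of the incoming soliton. A dot denotes the derivative with respect to the proper time $\tau$.

In this section $O(\epsilon^k)$ denotes a quantity which, with each of its $\sigma$-derivatives, is bounded by $C\epsilon^ke^\sigma$ for $\sigma\le\sigma_*$. Thus $d/d\tau$ raises $k$ by one, and integration from $-\infty$ lowers it by one. In particular, $f$ and $\dot u$ are $O(\epsilon)$, and $\partial f=O(\epsilon^2)$.

Cut off $c$ and $W$ smoothly between $\sigma_*$ and $\sigma_*+1$. This defines $J$ for all times and changes nothing for $\sigma\le\sigma_*$. We split the retarded Green function and potential into their even and odd parts in time:
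$$D^{s,r}=\tfrac12(D^{\rm ret}\pm D^{\rm adv}),\qquad A^{s,r}=eD^{s,r}*J .$$
The corresponding field strengths are $f^s$ and $f^r$.

The symmetric stress tensor of the matter fields is
$$T^{\mu\nu}=\tfrac12\mathrm{Re}\,\psi^\dagger(\alpha^\mu\Pi^\nu+\alpha^\nu\Pi^\mu)\psi-\varsigma\,\partial^\mu G\partial^\nu G-\eta^{\mu\nu}\mathscr L_m .$$
We use two standard facts about it [18]. On solutions,
$$\partial_\nu T^{\mu\nu}=e(f+f^r+f^s)^{\mu\nu}J_\nu .$$
Also, the spatial moments of $T^{k0}+eJ^0(A+A^{\rm ex})^k$ give the canonical angular momentum of the matter fields.

The next definition and lemma are a flat-space form of Harte's renormalized momenta [10].

**Definition 5.** Let $\xi$ be a Killing field, with Lie derivative $\mathcal L_\xi$. Let $\Sigma$ be a spacelike plane, and let $\mathbf 1_\Sigma$ be the indicator of its past. Put
$$\mathcal I_\xi(x,x')=D^s(x-x')\big[J(x)\cdot\mathcal L_\xi J(x')-\mathcal L_\xi J(x)\cdot J(x')\big].$$
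The **dressed momentum** is
$$\mathcal P_\xi(\Sigma)=\int_\Sigma\Big(T^{\mu\nu}\xi_\mu+eJ^\nu\,\xi\cdot A^s-\frac e2\xi^\nu J\cdot A^s\Big)d\Sigma_\nu-\frac{e^2}4\iint\big(\mathbf 1_\Sigma(x)-\mathbf 1_\Sigma(x')\big)\mathcal I_\xi\,d^4x\,d^4x' .\tag{4.1}$$

The double integral converges absolutely. It involves only pairs of null separated points on opposite sides of $\Sigma$, and $J$ decays exponentially away from the worldline.

**Lemma 7.** *If (2.1) holds between $\Sigma_1$ and $\Sigma_2$, then*
$$\mathcal P_\xi(\Sigma_2)-\mathcal P_\xi(\Sigma_1)=e\int(\mathbf 1_{\Sigma_2}-\mathbf 1_{\Sigma_1})\,\xi^\mu(f+f^r)_{\mu\nu}J^\nu\,d^4x .\tag{4.2}$$
*For a soliton in uniform motion, with centre $z$,*
$$\mathcal P_\xi=Mu^\mu\xi_\mu(z)+\tfrac12S^{\alpha\mu}\partial_\alpha\xi_\mu .\tag{4.3}$$

**Proof.** We have
$$\xi^\mu f^s_{\mu\nu}=\mathcal L_\xi A^s_\nu-\partial_\nu(\xi\cdot A^s),\qquad\mathcal L_\xi A^s=eD^s*\mathcal L_\xi J .$$
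Hence the vector field in the first integral of (4.1) has the divergence
$$e\,\xi^\mu(f+f^r)_{\mu\nu}J^\nu+\frac{e^2}2\int\mathcal I_\xi(x,x')\,d^4x' .$$
Since $\mathcal I_\xi$ is antisymmetric, the change of the double integral cancels the contribution of the last term. This proves (4.2).

For uniform motion $f=f^r=0$. Then $\mathcal P_\xi$ is independent of $\Sigma$, and we may calculate it at $t=0$ in the rest frame. Spatial translations and boosts give zero by parity. For the time translation and the rotations, $\mathcal L_\xi J$ is static. The double integral then vanishes because $D^s$ is even in time. The remaining integral equals (2.2) for the time translation, and gives $\int\phi^\dagger\vec{\mathsf J}\phi=\kappa Qn$ for the rotations. ∎

From now on $\Sigma$ is the plane of constant $t$. By linearity in $\xi$, we can write
$$\mathcal P_\xi=\mathcal P^\mu\xi_\mu(z)+\tfrac12\mathcal S^{\alpha\mu}\partial_\alpha\xi_\mu$$
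with $\mathcal S$ antisymmetric. We denote by $\mathcal R_\xi$ any remainder of the form $O(\epsilon^3)\,\xi(z)+O(\epsilon^2)\,\partial\xi$.

**Lemma 8.** *Let $\varphi_\nu=\xi^\mu f_{\mu\nu}$, and let $d^\nu=e\int y^\nu j^0$ with $y^0=0$. Then*
$$\mathcal P^\mu=Mu^\mu+O(\epsilon),\qquad\mathcal S=S+O(\epsilon),\qquad d^\nu=\mathsf g\gamma^{-1}S^{\nu0}+O(\epsilon),\tag{4.4}$$
$$e\int J^\nu\varphi_\nu\,d^3x=\frac d{dt}(d^\nu\varphi_\nu)+\frac1\gamma\big(qu^\nu\varphi_\nu+\mathsf gS^{\alpha\nu}\partial_\alpha\varphi_\nu\big)+\mathcal R_\xi,\tag{4.5}$$
$$e\int\xi^\mu f^r_{\mu\nu}J^\nu\,d^3x=\frac1\gamma\,\xi_\mu\Gamma^\mu+\mathcal R_\xi,\qquad\Gamma^\mu=\frac{q^2}{6\pi}\big(\ddot u^\mu+\dot u^\nu\dot u_\nu\,u^\mu\big).\tag{4.6}$$
*The right sides are evaluated at $z$.*

**Proof.** Every integration over a comoving position $y$ or $y'$ carries an exponentially decaying matter field. It absorbs powers of $|y|+|y'|$, and also the factors $e^{C\epsilon(|y|+|y'|)}$ which arise when (3.7) is used at shifted times. By (3.4), the $\sigma$-derivatives of the retardation grow at most polynomially in $|\eta|$, and the same holds for the advanced time. Hence the estimates below can be differentiated in $\sigma$.

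*The dressed momenta.* Conservation of $\int j^0$ gives $Q(\gamma\Omega)=Q(\omega)+O(\epsilon)$. Since $dQ/d\omega\neq0$, we get $\gamma\Omega=\omega+O(\epsilon)$.

Take for $\xi$ a translation, or a Lorentz generator about $z(t)$. We compare (4.1) with its value for the uniformly moving soliton $\Phi(c(\epsilon t))$. In the gauge $\tilde A$, the single integral changes by $O(\epsilon)$. This follows from (3.7), the estimate (3.5) and its advanced counterpart, and $\tilde A=O(\epsilon)\langle y\rangle$.

In the double integral use the comoving positions $y,y'$. The Green function fixes the time difference and leaves the kernel of (3.3). The remaining time runs over an interval with endpoint $t$ and length at most $C|y-y'|$. Freezing $c$ at time $t$ and dropping $\epsilon W$ changes the integrand and this length by $O(\epsilon)$, up to the factors just described. Now (4.3) gives the first two relations in (4.4).

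*The external field.* Put $v^\nu=u^\nu/\gamma$ and $N^{\alpha\nu}=e\int y^\alpha j^\nu$. Current conservation gives
$$e\int j^\nu=qv^\nu+\frac{d}{dt}d^\nu .\tag{4.7}$$
Taylor expansion of $\varphi$ about $z$ then yields
$$e\int J^\nu\varphi_\nu=qv^\nu\varphi_\nu+\frac d{dt}(d^\nu\varphi_\nu)+(N^{\alpha\nu}-v^\alpha d^\nu)\partial_\alpha\varphi_\nu+\mathcal R_\xi .$$
Up to $O(\epsilon)$, the moments are those of the uniformly moving soliton. If $y_*$ is the rest-frame displacement, written in laboratory components, then $y=y_*-v\,y_*^0$ and $d^3y=\gamma^{-1}d^3y_*$. By (2.3),
$$\gamma N^{\alpha\nu}=\mathsf g(S^{\alpha\nu}-v^\alpha S^{0\nu})+O(\epsilon).$$
Setting $\nu=0$ gives the last relation in (4.4). It follows that
$$\gamma(N^{\alpha\nu}-v^\alpha d^\nu)=\mathsf gS^{\alpha\nu}+O(\epsilon),$$
which proves (4.5).

*The radiation field.* Integration over the sphere verifies
$$D^r(t,x)=-\frac1{16\pi^2}\int_{S^2}\delta'(t-n\cdot x)\,dn .$$
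Therefore
$$A^r(t,x)=-\frac e{16\pi^2}\,\partial_t\int dy'\int_{S^2}\frac{j(t_n,y')}{1-n\cdot V(t_n)}\,dn,\qquad t_n-n\cdot X(t_n)=t-n\cdot(x-y').$$
The integrand is a smooth function of $\epsilon t$ and $\epsilon(x-y')$, with bounded derivatives. Thus $f^r=O(\epsilon^2)$. Replacing $x-y'$ by $X(t)$ after differentiation changes $f^r$ by $O(\epsilon^3)$.

What remains is the radiation field, on its own worldline, of a point source with current $e\int j^\nu dy'$. By (4.7) this current is $qv^\nu+O(\epsilon)$, and the error again contributes $O(\epsilon^3)$. Dirac's formula [19] states that the half-retarded minus half-advanced field of a point charge satisfies $qf^{r\,\mu\nu}u_\nu=\Gamma^\mu$ on its worldline. Together with (4.7), this gives (4.6). ∎

**Theorem 9.** *For the solution of Theorem 6, define*
$$p^\mu=\Big(M+\frac{\mathsf g}2S^{\alpha\beta}f_{\alpha\beta}\Big)u^\mu+\Big(\mathsf g-\frac qM\Big)S^{\mu\nu}f_{\nu\alpha}u^\alpha .\tag{4.8}$$
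*Then, for $t\le\sigma_*/\epsilon$,*
$$\dot p^\mu=qf^{\mu\nu}u_\nu+\frac{\mathsf g}2S^{\alpha\beta}\partial^\mu f_{\alpha\beta}+\frac{q^2}{6\pi}\big(\ddot u^\mu+\dot u^\nu\dot u_\nu\,u^\mu\big)+O(\epsilon^3),\tag{4.9}$$
$$\dot S^{\alpha\mu}=p^\alpha u^\mu-p^\mu u^\alpha+\mathsf g\big(S^{\alpha\nu}f^\mu{}_\nu-S^{\mu\nu}f^\alpha{}_\nu\big)+O(\epsilon^2).\tag{4.10}$$

**Proof.** Write
$$\mathcal P_\xi-d^\nu\varphi_\nu(z)=\hat p^\mu\xi_\mu(z)+\tfrac12\mathcal S^{\alpha\mu}\partial_\alpha\xi_\mu,\qquad\hat p^\mu=\mathcal P^\mu-f^\mu{}_\nu d^\nu .$$
Its proper time derivative is
$$\dot{\hat p}{}^\mu\xi_\mu+\big(u^\alpha\hat p^\mu+\tfrac12\dot{\mathcal S}^{\alpha\mu}\big)\partial_\alpha\xi_\mu .$$
We insert (4.5) and (4.6) into (4.2), and compare the coefficients of $\xi(z)$ and $\partial\xi$. The Bianchi identity gives $S^{\alpha\nu}\partial_\alpha f_{\mu\nu}=\frac12S^{\alpha\nu}\partial_\mu f_{\alpha\nu}$, and (4.4) gives $\dot{\mathcal S}=\dot S+O(\epsilon^2)$. We obtain (4.9) and (4.10) with $\hat p$ in place of $p$. It remains to prove $\hat p=p+O(\epsilon^2)$.

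Put $\mathsf f_\mu=f_{\mu\nu}u^\nu$. Since $\hat p=Mu+O(\epsilon)$, the equation for $\hat p$ implies
$$M\dot u_\mu=q\,\mathsf f_\mu+O(\epsilon^2).\tag{4.11}$$
Contract the spin equation with $u_\alpha$, and use $u_\alpha S^{\alpha\mu}=0$ and its derivative. With $\hat M=\hat p\cdot u$, we find
$$\hat p^\mu=\hat Mu^\mu-S^{\mu\nu}(\dot u_\nu-\mathsf g\,\mathsf f_\nu)+O(\epsilon^2)=\hat Mu^\mu+\Big(\mathsf g-\frac qM\Big)S^{\mu\nu}\mathsf f_\nu+O(\epsilon^2).$$

By antisymmetry of $S$, both $\hat p\cdot\mathsf f$ and $\hat p\cdot\dot u$ are $O(\epsilon^3)$. As $u\cdot\Gamma=0$, it follows that
$$\dot{\hat M}=\frac{\mathsf g}2S^{\alpha\beta}\dot f_{\alpha\beta}+O(\epsilon^3).$$
The spin equation also gives
$$\tfrac12\dot S^{\alpha\mu}f_{\alpha\mu}=\hat p\cdot\mathsf f+\mathsf gS^{\alpha\nu}f_{\alpha\mu}f^\mu{}_\nu+O(\epsilon^3)=O(\epsilon^3),$$
because $f_{\alpha\mu}f^\mu{}_\nu$ is symmetric in $\alpha,\nu$. Thus $\hat M-\frac{\mathsf g}2S^{\alpha\beta}f_{\alpha\beta}$ has derivative $O(\epsilon^3)$. It tends to $M$ as $t\to-\infty$, so it equals $M+O(\epsilon^2)$. ∎

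**Remark 1.** Equation (4.9) is the Lorentz–Dirac equation with the dipole force. Equation (4.10) is the Bargmann–Michel–Telegdi equation [20] in tensor form, with $g$-factor $2M\mathsf g/q$ when $q\ne0$. The form of these equations is known for small bodies [9, 10]. Theorems 6 and 9 show that actual solutions of (2.1) obey them.

**Remark 2.** In the slow variables, (4.11) is the $\epsilon$-independent Lorentz equation with an error $O(\epsilon)$. Gronwall's inequality from $\sigma=-\infty$ gives $V=V_L(\sigma)+O(\epsilon)$, where $V_L$ is the velocity of a point charge initially at rest. If $q\neq0$ and the electric field does not vanish identically on the initial worldline, then $V_L\not\equiv0$. So the change of velocity does not tend to zero with $\epsilon$.

**Definition 6.** The **4-momentum** of the accelerated spinor, including its self-fields, is its initial value plus the amount supplied by the external field:
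$$P^\mu(t)=M\delta^\mu_0+e\int_{x^0<t}f^{\mu\nu}J_\nu\,d^4x .$$
Its **energy** is $E=P^0$.

**Theorem 10.** *For the solution of Theorem 6, and with $p^\mu$ given by (4.8),*
$$P^\mu=p^\mu+\frac{\mathsf g}\gamma f^\mu{}_\nu S^{\nu0}-\frac{q^2}{6\pi}\Big(\dot u^\mu+\int_{-\infty}^\tau\dot u^\nu\dot u_\nu\,u^\mu\,d\tau'\Big)+O(\epsilon^2).\tag{4.12}$$
*In particular, $E=M\gamma+O(\epsilon)$. In a homogeneous electric field of fixed direction, (1.3) holds for every orientation of the spin.*

**Proof.** For translations, (4.2) and (4.6) give
$$\mathcal P^\mu=P^\mu+\int_{-\infty}^\tau\Gamma^\mu d\tau'+O(\epsilon^2).$$
The proof of Theorem 9 gives $\mathcal P^\mu=p^\mu+f^\mu{}_\nu d^\nu+O(\epsilon^2)$. Inserting $d^\nu$ from (4.4) proves (4.12).

In a homogeneous electric field of fixed direction, (4.11) shows that $V$ is parallel to $\vec{\mathsf E}$ up to $O(\epsilon)$. Every spin term in $P^0$ is a bounded multiple of $S^{k0}\mathsf E^k=S^{kl}V^l\mathsf E^k$, which is $O(\epsilon^2)$. By (4.11),
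$$\dot u^0=\frac qM\gamma\,\vec{\mathsf E}\cdot V+O(\epsilon^2),\qquad\dot u^\nu\dot u_\nu=-\frac{q^2}{M^2}|\vec{\mathsf E}|^2+O(\epsilon^3).$$
Substitution into (4.12) gives (1.3). ∎

## 5. Discussion and Conclusion

We have constructed accelerated solitons of the Dirac equation with all three self-potentials, and derived their classical mechanics from the field equations. We draw the following conclusions.

1. The inertial mass in (4.11) is the total rest energy (2.2). It includes the electromagnetic self-energy with coefficient one. No limit of weak coupling is taken. In case (ii) of Proposition 3, the self-field is the only binding force.

2. Relation (1.2) does not hold for these solutions. If $W_F>0$, it predicts a deviation from $M_0\gamma$ which is nonzero at small $v\ne0$ and independent of $\epsilon$. The charged solitons in Proposition 3(i) have $W_F=\frac12\int\varrho^2>0$, but their deviation is $O(\epsilon)$.

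   The step of [1] that fails is the assumption that the momentum of the spinor part alone is parallel to $u^\mu$. Already for $e=s=0$, Lemma 1 shows that this momentum is $(M\gamma-W_F/\gamma,\ M\gamma V)$.

3. The actual first correction to Einstein's relation is (4.12). It consists of dipole terms, the Schott energy and the radiated energy. It depends on the self-potentials only through $M$, $q$, $\kappa Q$ and $\mathsf g$. To this order, the energy-speed relation cannot distinguish solitons which share these four numbers.

4. Equations (4.8)–(4.10) are covariant. A Lorentz transformation gives them for an incoming soliton of any speed below one, provided the field is admissible in its initial rest frame.

5. The results have the following limits.
   - The external field must be admissible. Static fields and merely smooth fields are not covered.
   - The solution is constructed up to a fixed slow time. The change of velocity in that time is independent of $\epsilon$, but the proof does not make it large.
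   - If the soliton has a real instability, an exponentially small set of values of $\epsilon$ is excluded.
   - We construct one solution which starts as the soliton in the infinite past. We make no claim about other initial data close to it.
   - Regularity of the soliton is verified only in the two cases of Proposition 3.
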